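# The optimal confinement time near strain-free vortex crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donati proved that planar Euler vorticity starting within $\varepsilon$ of certain polygonal vortex crystals stays within $\varepsilon^\beta$ of them for a time $\varepsilon^{-\alpha}$, for every $\alpha<\min(\beta/2,2-4\beta)$. We show that the optimal exponent is $\min(1-\beta,2-4\beta)$. We prove confinement with exactly this exponent, and for every $\beta\in(0,1)$ we construct solutions showing that it cannot be increased. We also go beyond the logarithmic time scale for stable crystals that are not strain-free.

## 1. Introduction

### Setting

Identify $\mathbb R^2$ with $\mathbb C$. After rescaling time by $2\pi$, the Euler equation is
$$\partial_t\omega+(K*\omega)\cdot\nabla\omega=0,\qquad K(x)=x^\perp/|x|^2=i/\bar x .$$
Fix $N\ge2$ nonzero circulations $\gamma_j$. The point-vortex system is $\dot b=f(b)$, where $f_j(b)=\sum_{k\ne j}\gamma_kK(b_j-b_k)$.

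A *crystal* is a configuration $z^*\in\mathbb C^N$ of distinct points with $f(z^*)=i\nu z^*$, $\nu\in\mathbb R\setminus\{0\}$. It is *strain-free* if $s_j(z^*)=0$ for all $j$, where
$$s_j(b)=\sum_{k\ne j}\gamma_k(b_j-b_k)^{-2}.$$
The linearization in the rotating frame is $\mathcal L=i(\mathcal A-\nu)$, where
$$(\mathcal A\xi)_j=\sum_{k\neq j}\gamma_k\,\overline{(\xi_k-\xi_j)(z_j^*-z_k^*)^{-2}} .$$
We have $\mathcal L(iz^*)=0$ and $\mathcal Lz^*=-2i\nu z^*$, and $\mathcal L^2=\mathcal A^2-\nu^2$ is complex-linear. The crystal is *stable* if $\mathbb C^N$ is spanned by $z^*$ and eigenvectors of $\mathcal L^2$ with negative eigenvalues. This is the usual nondegenerate linear stability.

The main example consists of $n\ge3$ unit vortices at the $n$-th roots of unity and a vortex of circulation $\gamma$ at the origin (omitted if $\gamma=0$). It is stable in the Cabral–Schmidt range [CS]
$$\tfrac14\lfloor n^2/4\rfloor-\tfrac{n-1}2<\gamma<\tfrac{(n-1)^2}4. \tag{1.1}$$
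We check this for our definition in §3. The crystals of Donati [D] are those with $\gamma=(n-1)(n-5)/12$. They are strain-free [D, §6] and satisfy (1.1).

An *$\varepsilon$-datum* is $\omega_0=\sum_j\gamma_j\rho_j(0)$, where $\rho_j(0)$ is a bounded probability density supported in $B(z_j^*,\varepsilon)$. Let $\rho_j(t)$ be its transport by the Euler flow, and $b_j(t)=\int x\rho_j(t)\,dx$. The confinement time is
$$\tau_{\varepsilon,\beta}=\sup\Big\{t:\ \operatorname{supp}\omega(t')\subset\bigcup_jB(e^{i\nu t'}z_j^*,\varepsilon^\beta)\ \text{ for all }t'\le t\Big\}.$$
The *energy defect* of a density $\rho$, with symmetric decreasing rearrangement $\rho^*$, is
$$\delta(\rho)=\iint\log|x-y|\,\big(\rho(x)\rho(y)-\rho^*(x)\rho^*(y)\big)\,dx\,dy\ge0 .$$
Put $\delta_0=\sum_j\delta(\rho_j(0))$.

### Previous results

- Buttà and Marchioro [BM] proved $\tau_{\varepsilon,\beta}\ge c|\log\varepsilon|$ near any uniformly separated point-vortex motion, for $\beta<1/2$ and $\|\omega_0\|_\infty\le C\varepsilon^{-\eta}$ with $\eta$ arbitrary.
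- For the same data near his crystals, Donati [D] proved $\tau_{\varepsilon,\beta}\ge\varepsilon^{-\alpha}$ for $\alpha<\min(\beta/2,2-4\beta)$. This exponent is always below $2/9$. I know of no later improvement for general data.
- Meyer [M] treats arbitrary configurations of nearly radial blobs, with $\|\omega_0\|_\infty\le C\varepsilon^{-2}$ and $\delta_0\le C\varepsilon^{\varkappa}$, $\varkappa>2/3$. While the centres stay separated, he confines the blobs around them. His longest time, reached for $\varkappa>2$, is $c\,\varepsilon^{-1}|\log\varepsilon|^{-1/2}$. Cao and Wang [CW] obtain all-time results for nearly radial vortices in bounded domains, without control of the support.
- The support of one isolated positive blob grows at most like $(t\log t)^{1/4}$ [ISG], and in fact like $t^{1/4}$ [CFW]. Fan, Guo and Luo [FGL] showed that it can grow by an arbitrarily large factor. Their theorem gives no bound on the time this takes.

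### New results

Set
$$\alpha_*(\beta)=\min(1-\beta,\ 2-4\beta).$$

**Theorem 1 (confinement).** Let $z^*$ be a stable strain-free crystal. There are $c,C>0$, depending only on the crystal, with the following property. For small $\varepsilon$ and every $\varepsilon$-datum, there is an angle $\theta(t)$ such that for $0\le t\le c/\varepsilon$,
$$\operatorname{supp}\rho_j(t)\subset B\big(b_j(t),C(\varepsilon^4+\varepsilon^2t)^{1/4}\big),$$
$$|b(t)-e^{i\theta(t)}z^*|\le C\varepsilon,\qquad|\theta(t)-\nu t|\le C\varepsilon(1+t).$$
Consequently, for every $\beta\in(0,1)$ and all small $\varepsilon$,
$$\tau_{\varepsilon,\beta}\ge c\,\varepsilon^{-\alpha_*(\beta)} .$$

No constant here depends on $\|\omega_0\|_\infty$ or on the shape of the blobs.

**Theorem 2 (optimality).** Let $z^*$ be a stable strain-free crystal and $\beta\in(0,1)$. For all small $\varepsilon$:

(a) There is an $\varepsilon$-datum with $\|\omega_0\|_\infty\le C\varepsilon^{-2}$ and $\tau_{\varepsilon,\beta}\le C\varepsilon^{\beta-1}$.

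(b) If $\beta>1/3$, there is an $\varepsilon$-datum with $\|\omega_0\|_\infty\le\varepsilon^{-100}$ and $\tau_{\varepsilon,\beta}\le C|\log\varepsilon|^{16}\varepsilon^{4\beta-2}$.

Thus $\alpha_*$ is the best possible exponent in Donati's theorem. For $\beta\le1/3$, Theorem 1 is sharp up to a constant. For $\beta>1/2$ the confinement time can tend to zero, so the threshold $1/2$ in [BM, D] cannot be raised. We do not claim optimality for $\beta>1/3$ in the smaller class $\|\omega_0\|_\infty\le C\varepsilon^{-2}$.

**Theorem 3 (nonzero strain).** Let $z^*$ be any stable crystal, for instance any polygon satisfying (1.1). Let $0<\beta<1/2$ and $0<\alpha<\min(1/2,1-2\beta)$. There is $c>0$ such that, for small $\varepsilon$ and every $\varepsilon$-datum,
$$\tau_{\varepsilon,\beta}\ge\min\big(\varepsilon^{-\alpha},\ c|\log\varepsilon|^2/\delta_0\big).$$
In particular, $\tau_{\varepsilon,\beta}\ge c'|\log\varepsilon|^2$ whenever $\|\omega_0\|_\infty\le C\varepsilon^{-2}$, whatever the shape of the blobs.

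Proposition 6 is a version for arbitrary separated configurations. It gives a power-law time whenever $\delta_0\le\varepsilon^\varkappa$ with $\varkappa>0$. This goes beyond [M] for $\varkappa<1$, while Meyer's time is longer for $\varkappa\ge1$.

### Methods and credit

We measure distance to a centre by a function adapted to the streamlines, an idea used by Meyer [M]. The new point (Lemma 4) is that the corresponding moment of inertia is almost conserved for blobs of any shape. The support is then controlled by a De Giorgi-type iteration. It uses the centre-of-mass cancellation of [ISG] and, like the moment method of [CFW], loses no logarithm.

For Theorem 2(b), three equal vortices near their separatrix push a distant particle outward, as in [FGL]. The splitting of this separatrix was studied in [CMNO]. To reach the optimal rate, we use a Melnikov argument to prescribe the direction of every push, and we keep the pushes in resonance with the particle.

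We use the following standard facts about bounded, compactly supported vorticity (see [MB]). It is transported by an area-preserving flow, and $\iint\log|x-y|\,\omega(x)\omega(y)$ is conserved. Among data with common bounds on supremum and support, the flow depends continuously on $\omega_0\in L^1$, locally uniformly in $(t,x)$.

## 2. Two estimates for a blob

In this section no crystal is involved, and $\nu$ is any real number. We work on a time interval on which $|b_j-b_k|\ge d>0$ for $j\neq k$, and $\operatorname{supp}\rho_j\subset \bar B(b_j,r_0)$. Put
$$I=\max_j\int|x-b_j|^2\rho_j,\qquad M=\max_j\int|x-b_j|\rho_j\le\sqrt I,\qquad \sigma=\max_j|s_j(b)|+|\dot b-i\nu b| .$$
We assume that either $\nu=0$ or $\sigma\le1$; in both cases $\sigma\le C$. The small radius $r_0\le d/4$ and all constants depend only on $d$, $\nu$ and the circulations.

Fix $j$. Write $\gamma=\gamma_j$, $z=x-b_j$ and $\rho(z)=\rho_j(b_j+z)$, so that $\int z\rho=0$. Define
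$$h(z;b)=\sum_{k\ne j}\gamma_k\operatorname{Re}\Big[\log\Big(1+\frac z{b_j-b_k}\Big)-\frac z{b_j-b_k}\Big]=-\tfrac12\operatorname{Re}\big(s_j(b)z^2\big)+O(|z|^3).$$
Expand the interactions between blobs about their centres. The first moments vanish, so
$$\dot b=f(b)+O(I),\qquad \dot z=\gamma K*\rho+\nabla^\perp h+O(I). \tag{2.1}$$
The second equation holds for every fluid particle with $|z|\le r_0$.

Our corrected squared distance is
$$D=|z|^2+P,\qquad P=w(|z|^2)\,h,\qquad w(y)=\frac{2y}{\gamma-\nu y}.$$
The correction satisfies
$$|\nabla^mP|\le C(\sigma+|z|)|z|^{4-m},\qquad m=0,1,2. \tag{2.2}$$
We take $r_0$ so small that $|P|\le|z|^2/4$ and $|\nabla P|\le|z|$.

Let $\partial_\vartheta=z^\perp\cdot\nabla$. Since $\nabla^\perp h\cdot\nabla|z|^2=-2\partial_\vartheta h$ and $\gamma w(y)/y=2+\nu w(y)$,
$$\big(\partial_t+(\gamma K+\nabla^\perp h)\cdot\nabla\big)D=w\,(\partial_th+\nu\partial_\vartheta h)-2w'h\,\partial_\vartheta h .$$
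The function $h$ is invariant under simultaneous rotation of $z$ and $b$. Hence
$$\partial_th+\nu\partial_\vartheta h=\partial_bh\,[\dot b-i\nu b]=O(\sigma|z|^2). \tag{2.3}$$
Therefore, along every fluid trajectory with $0<|z|\le r_0$,
$$\frac{d}{dt}D=\gamma\nabla D\cdot(K*\rho-K)+O\big(\sigma|z|^4+|z|^6+I|z|\big). \tag{2.4}$$

**Lemma 4.** Let $J_j=\int D\rho$, which is comparable to $\int|z|^2\rho$. If $\operatorname{supp}\rho\subset\bar B(0,R)$, then
$$|\dot J_j|\le C\sigma M^2+C\big(\sqrt I+\sigma R^2+R^4\big)I .$$

*Proof.* Integrate (2.4) against $\rho$. The error term obeys the stated bound. By symmetrization, $\int z\cdot(K*\rho-K)\rho=0$. With $\mathcal K(x,y)=(\nabla P(x)-\nabla P(y))\cdot K(x-y)$,
$$\int\nabla P\cdot(K*\rho-K)\rho=\frac12\iint\big[\mathcal K(x,y)-\mathcal K(x,0)-\mathcal K(0,y)\big]\rho(x)\rho(y).$$
It suffices to bound the bracket by $C(\sigma+|x|+|y|)|x||y|$, whose integral is at most $C(\sigma M^2+MI)$.

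By symmetry assume $|y|\le|x|$, and put $a=\sigma+|x|$. If $|y|\ge|x|/2$, each of the three terms is $O(a|x|^2)$ by (2.2), which is enough. If $|y|<|x|/2$, the bracket equals
$$\nabla P(x)\cdot\big(K(x-y)-K(x)\big)-\nabla P(y)\cdot\big(K(x-y)+K(y)\big)=O(a|x||y|)+O(a|y|^2).\qquad\square$$

**Lemma 5.** There is $c_0>0$ with the following property. Suppose that $I\le\bar I$ and $\sigma\le\bar\sigma$ on $[0,T]$. Let $R\le r_0/2$ satisfy $\operatorname{supp}\rho(0)\subset \bar B(0,R/2)$ and
$$T\big(\bar IR^{-4}+\bar\sigma R^2+R^4\big)\le c_0 .$$
Then $\operatorname{supp}\rho(t)\subset\bar B(0,2R)$ on $[0,T]$.

*Proof.* Let $Q=D/R^2-t/T$ and $l_k=2-2^{-k}$. Note that

- $Q<1$ where $|z|\le R/2$;
- $Q>1$ implies $|z|^2\ge\frac45R^2$;
- $Q\le2$ implies $|z|\le2R$, and $|\nabla Q|\le6/R$ on $\bar B(0,2R)$.

Put $m_k=\sup_{t\le T}\int_{\{Q>l_k\}}\rho$. We prove by induction that
$$m_k\le5\cdot4^{-k}\,\bar I/R^2. \tag{2.5}$$
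Letting $k\to\infty$ then shows that $\{Q\ge2\}$ carries no mass, which proves the lemma.

Chebyshev's inequality gives (2.5) for $k=0,1$. Assume it up to the index $k+1$. Split $\rho=\rho^{\rm in}+\rho^{\rm out}$, with $\rho^{\rm out}=\rho\mathbf 1_{\{Q>l_k\}}$. Let $x$ satisfy $l_{k+1}\le Q(x)\le2$, so that $R\le|x|\le2R$. Since $\rho$ has mass one and mean zero,
$$K*\rho^{\rm in}(x)-K(x)=\int\big[K(x-y)\mathbf 1_{\{Q(y)\le l_k\}}-K(x)+(y\cdot\nabla)K(x)\big]\rho(y)\,dy .$$
For $|y|\le R/2$ the bracket is $O(|y|^2R^{-3})$ by Taylor's formula. For $|y|>R/2$ its last two terms obey the same bound. So does the first term when $Q(y)\le l_0$, since then $|x-y|\ge cR$.

There remain the layers $l_{p-1}<Q(y)\le l_p$, for $1\le p\le k$. On such a layer $|x-y|\ge c2^{-p}R$, so it contributes at most $C2^pm_{p-1}/R$. Summing with (2.5) gives
$$|K*\rho^{\rm in}(x)-K(x)|\le C\bar IR^{-3},$$
with $C$ independent of $k$. By (2.4), the derivative of $Q$ along the flow at $x$ satisfies
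$$\frac{dQ}{dt}\le\gamma\nabla Q\cdot K*\rho^{\rm out}+C\big(\bar IR^{-4}+\bar\sigma R^2+R^4\big)-\frac1T\le\gamma\nabla Q\cdot K*\rho^{\rm out},$$
if $c_0$ is small.

Let $\varphi=\chi(Q)$, where $\chi$ is smooth and nondecreasing, vanishes below $l_{k+1}$ and equals $1$ above $l_{k+2}$. We can arrange $|\nabla^2\varphi|\le C4^kR^{-2}$. Since $\rho\nabla\varphi=\rho^{\rm out}\nabla\varphi$,
$$\frac d{dt}\int\varphi\rho\le\frac\gamma2\iint\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot K(x-y)\,\rho^{\rm out}(x)\rho^{\rm out}(y)\le C4^kR^{-2}m_k^2 .$$
Initially $\int\varphi\rho=0$. Thus $m_{k+2}\le CT4^kR^{-2}m_k^2\le Cc_04^{-k}\bar I/R^2$. For small $c_0$, this is (2.5) at the index $k+2$. $\square$

## 3. Proofs of Theorem 1 and Theorem 2(a)

### Motion of the centres

Let $z^*$ be a stable crystal. For $b$ near its rotation orbit, write $b=e^{i\theta}(z^*+\xi)$, with $\xi$ orthogonal to $iz^*$ in $\mathbb R^{2N}$. By (2.1),
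$$e^{-i\theta}(\dot b-i\nu b)=\dot\xi+i(\dot\theta-\nu)(z^*+\xi)=\mathcal L\xi+O(|\xi|^2+I).$$
Taking the scalar product with $iz^*$ bounds $\dot\theta-\nu$, and we obtain
$$|\dot\theta-\nu|+|\dot b-i\nu b|\le C(|\xi|+I). \tag{3.1}$$
Hence $\tilde\xi=\xi+i(\theta-\nu t)z^*$ satisfies
$$\dot{\tilde\xi}=\mathcal L\tilde\xi+O(|\xi|^2+I). \tag{3.2}$$
Let $\Pi$ be the orthogonal projection onto $(iz^*)^\perp$, so that $\xi=\Pi\tilde\xi$. Stability gives $\|e^{t\mathcal L}\|\le C(1+t)$ and $\|\Pi e^{t\mathcal L}\|\le C$. For an $\varepsilon$-datum, $|\theta(0)|+|\xi(0)|\le C\varepsilon$, and so
$$|\xi(t)|\le C\varepsilon+C\int_0^t(|\xi|^2+I). \tag{3.3}$$

### Proof of Theorem 1

Suppose that on $[0,T]$, with $T\le c/\varepsilon$,
$$I\le C_1\varepsilon^2,\qquad|\xi|\le C_1\varepsilon,\qquad\operatorname{supp}\rho_j\subset\bar B(b_j,r_0).$$
We choose $C_1$ large, then $c$ small, then $\varepsilon$ small, and strictly improve all three bounds. Constants $C'$ may depend on $C_1$.

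The crystal is strain-free, so $s_j(b)=e^{-2i\theta}s_j(z^*+\xi)=O(|\xi|)$. With (3.1), this gives $\sigma\le C'\varepsilon$.

For $t\le T$, apply Lemma 5 on $[0,t]$ with $R^4=(4\varepsilon)^4+2C_1\varepsilon^2t/c_0$. Its hypothesis holds because
$$t\bar IR^{-4}\le c_0/2,\qquad t\bar\sigma R^2\le C'\varepsilon^{1/2},\qquad tR^4\le C'c^2+C\varepsilon^3 .$$
So the support radii are at most $2R\le C'\varepsilon^{1/4}<r_0$.

Lemma 4 now gives $|\dot J_j|\le C'\varepsilon^3$, so $I\le(C+C'c)\varepsilon^2$. Likewise (3.3) gives $|\xi|\le(C+C'c)\varepsilon$. This closes the bootstrap. With (3.1), it proves the three estimates of the theorem, and also
$$I\le C\varepsilon^2,\qquad|\xi|+\sigma\le C\varepsilon\qquad(0\le t\le c/\varepsilon). \tag{3.4}$$

Finally, $\operatorname{supp}\rho_j(t)$ lies within $C(\varepsilon+\varepsilon t+\varepsilon^{1/2}t^{1/4})$ of $e^{i\nu t}z_j^*$. After decreasing $c$, this is less than $\varepsilon^\beta$ for $t\le c\,\varepsilon^{-\alpha_*(\beta)}$. $\square$

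### Proof of Theorem 2(a)

Take circular patches of radius $\varepsilon/2$ centred at $(1+c_1\varepsilon)z_j^*$, with $c_1>0$ small. By (3.2) and (3.4),
$$\tilde\xi(t)=c_1\varepsilon(1-2i\nu t)z^*+O\big(\varepsilon^2t(1+t)\big).$$
At $t=C_2\varepsilon^{\beta-1}$ this gives $\theta-\nu t=-(2c_1\nu C_2+o(1))\varepsilon^\beta$. Choose $j$ with $z_j^*\neq0$, and take $C_2$ large. Then $b_j(t)\notin\bar B(e^{i\nu t}z_j^*,\varepsilon^\beta)$, so this disc does not contain $\operatorname{supp}\rho_j(t)$. By Theorem 1, that support does not meet the other discs. $\square$

### The polygons are stable

Let $\zeta=e^{2\pi i/n}$; here $\nu=\frac{n-1}2+\gamma$. Let $\mathbf e_p$ have entry $\zeta^{(p+1)j}$ at the vertex $\zeta^j$ and entry $0$ at the centre. Let $\mathbf e_*$ be the unit vector of the centre. For $0\le p<n$, Parseval's identity gives
$$\sum_{l=1}^{n-1}\frac{\zeta^{(p+1)l}-\zeta^l}{(1-\zeta^l)^2}=\frac12\sum_{l=1}^{n-1}\frac{\sin^2(\pi pl/n)}{\sin^2(\pi l/n)}=\frac{p(n-p)}2 .$$
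Since $\mathbf e_0=z^*$ and $\mathcal Az^*=-\nu z^*$, it follows that
$$\mathcal A\mathbf e_p=\Big(\frac{p(n-p)}2-\nu\Big)\mathbf e_{-p}+n\mathbf 1_{\{p=1\}}\mathbf e_*,\qquad\mathcal A\mathbf e_*=\gamma\mathbf e_1 .$$
The left inequality in (1.1) says $4\nu>\lfloor n^2/4\rfloor$. So for $2\le p\le n-2$, the vector $\mathbf e_p$ is an eigenvector of $\mathcal A^2$ with eigenvalue less than $\nu^2$.

If $\gamma\neq0$, the real matrix of $\mathcal A$ on $\mathbf e_1,\mathbf e_{-1},\mathbf e_*$ has the distinct eigenvalues $0,\pm\sqrt{\gamma(\gamma+n)}$. The right inequality in (1.1) says $\gamma(\gamma+n)<\nu^2$. If $\gamma=0$, we omit $\mathbf e_*$, and $\mathcal A\mathbf e_{\pm1}=0$. In both cases the crystal is stable.

## 4. Proof of Theorem 3

**Proposition 6.** Fix the circulations, $d>0$, $\beta\in[\frac14,\frac12)$ and $0<\alpha<1-2\beta$. There are $c,\varepsilon_0>0$, depending only on these, with the following property. Let $\varepsilon<\varepsilon_0$, and let each $\rho_j(0)$ be supported in some disc of radius $\varepsilon$. Suppose that the centres stay $d$-separated on $[0,T]$, where $T\le\min(\varepsilon^{-\alpha},c|\log\varepsilon|^2/\delta_0)$. Then on $[0,T]$,
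$$\operatorname{supp}\rho_j\subset\bar B(b_j,\varepsilon^\beta),\qquad I\le\varepsilon^{4\beta+\alpha}.$$

*Proof.* Use §2 with $\nu=0$. Put $a=(1-2\beta-\alpha)/3$ and
$$\bar I=\varepsilon^{2-\alpha-4a}=\varepsilon^{4\beta+\alpha+2a}.$$
We bootstrap the bounds $I\le\bar I$ and $\operatorname{supp}\rho_j\subset\bar B(b_j,r_0)$. Since $\alpha<2\beta$, Lemma 5 applies with $R=\varepsilon^\beta/2$ and gives the stated support bound. It remains to improve the bound on $I$.

Up to an additive constant, the conserved energy equals
$$\sum_j\gamma_j^2\delta(\rho_j)+\sum_{j\ne k}\gamma_j\gamma_k\log|b_j-b_k|+O(I).$$
By (2.1), the second sum has derivative $O(I)$. Hence $\delta(\rho_j(t))\le C(\delta_0+\varepsilon^{4\beta})$.

The next step follows [M, §2]. Let $F_\rho(r)=\iint_{|x-y|\ge r}\rho(x)\rho(y)$. Then
$$\delta(\rho)=\int_0^\infty(F_\rho-F_{\rho^*})\,\frac{dr}r .$$
The integrand is nonnegative by Riesz's rearrangement inequality [LL, Theorem 3.7]. Moreover $F_{\rho_j^*}(r)=0$ for $r>2\varepsilon$. Thus $F_{\rho_j}(r)\log(r/2\varepsilon)\le\delta(\rho_j)$ for $r>2\varepsilon$. By Cauchy–Schwarz,
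$$\int|x-b_j|\rho_j\le\iint|x-y|\rho_j(x)\rho_j(y)\le r+\big(2I\,F_{\rho_j}(r)\big)^{1/2}.$$
Take $r=\varepsilon^{1-a}$. Lemma 4 gives, for $J=\sum_jJ_j$,
$$\dot J\le C\varepsilon^{2-2a}+C\big(\delta_0/|\log\varepsilon|+\varepsilon^{2\beta}\big)J .$$
If $c$ is small, the Gronwall factor on $[0,T]$ is at most $2\varepsilon^{-a}$. So $I\le C\varepsilon^{2-\alpha-3a}\le\bar I/2$. $\square$

To prove Theorem 3, apply the proposition with some $\beta'>\max(\beta,\frac14)$ such that $\alpha<1-2\beta'$. While the centres stay separated, $\int_0^tI\le\varepsilon$. A bootstrap in (3.3) then gives $|\xi|\le C\varepsilon$, which keeps them separated. By (3.1),
$$|b-e^{i\nu t}z^*|\le C\varepsilon^{1-\alpha}=o(\varepsilon^\beta).$$
This proves the main bound.

If $\|\omega_0\|_\infty\le C\varepsilon^{-2}$, then $\iint\log|x-y|\rho_j^*\rho_j^*\ge\log\varepsilon-C$. The same integral for $\rho_j(0)$ is at most $\log(2\varepsilon)$. So $\delta_0\le C$. $\square$

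## 5. Proof of Theorem 2(b)

Fix $\beta\in(\frac13,1)$. We may assume $\gamma_1=3$, by rescaling time and, if necessary, replacing $\omega(x)$ by $-\omega(\bar x)$. Put
$$L=|\log\varepsilon|^2,\qquad\ell=\varepsilon L^{-3},\qquad\kappa_0=\varepsilon\ell^2,\qquad R=\varepsilon^\beta/\ell,\qquad t_*=L^2R^4 .$$
Since $\beta>\frac13$, for small $\varepsilon$ we have
$$R\le\varepsilon^{-2/3},\qquad t_*\le\varepsilon^{-8/3},\qquad\ell^2t_*=L^8\varepsilon^{4\beta-2}\le\varepsilon^{-2/3}. \tag{5.1}$$
All $O$ and $o$ terms refer to $\varepsilon\to0$. They are uniform in time and in the choices made below.

### Step 1. A weak strain with known phase

Let $\Lambda$ be the differential of $s_1$ at $z^*$. It is a nonzero complex-linear form, and $\Lambda z^*=-2s_1(z^*)=0$. By stability there are $\lambda>0$ and $\xi_0$ with $\mathcal L^2\xi_0=-\lambda^2\xi_0$ and $\Lambda\xi_0\ne0$. Both functions
$$(\nu\mp\lambda)e^{\pm i\lambda t}\xi_0+e^{\mp i\lambda t}\mathcal A\xi_0$$
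solve $\dot\xi=\mathcal L\xi$. For at least one sign, $|\nu\mp\lambda||\Lambda\xi_0|\ne|\Lambda\mathcal A\xi_0|$. After scaling, we obtain a periodic solution $\xi^\circ$ with $|\xi^\circ(0)|\le\frac12$ and $\Lambda\xi^\circ(t)\neq0$ for all $t$.

All our data will have centres $b(0)=z^*+\varepsilon\xi^\circ(0)$. By Theorem 1, (3.2) and (3.4),
$$s_1(b(t))=\varepsilon e^{-2i\nu t}\Lambda\xi^\circ(t)+O\big(\varepsilon^2(1+t)\big).$$

From now on we use *core units*: length is measured in units of $\ell$ and time in units of $\ell^2$. This preserves the Euler equation and the circulations. We consider $0\le t\le2t_*$, where Theorem 1 applies by (5.1).

Define $\kappa>0$ and a continuous phase $\psi$ by
$$\kappa(t)e^{-i\psi(t)}=\kappa_0e^{-2i\nu\ell^2t}\Lambda\xi^\circ(\ell^2t).$$
These functions do not depend on the shape of the blobs. They satisfy $\kappa\asymp\kappa_0$ and $|\dot\psi|+|\dot\kappa/\kappa|\le C\ell^2$. For $j=1$ and bounded $z$,
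$$\nabla^\perp h=-i\kappa e^{i\psi}\bar z+o(\kappa_0). \tag{5.2}$$

### Step 2. Reduction to three vortices

Our datum consists of $N+2$ circular patches of radius $\varepsilon^{40}$. For $j\ge2$, one patch has circulation $\gamma_j$ and centre $b_j(0)$. The first blob consists of three patches of circulation $1$. Write their centres as $b_1+z_m$, where
$$z_m=A_1e^{2\pi im/3}-A_2e^{4\pi im/3},\qquad m=0,1,2 .$$
Set
$$S=|A_1|^2+|A_2|^2,\qquad\Delta=A_1^3+A_2^3,\qquad q=A_1A_2 .$$
Then $\sum|z_m|^2=3S$, $\prod_{m<l}|z_m-z_l|=3^{3/2}|\Delta|$ and $\sum z_m^2=-6q$. Initially we shall have $S=2$ and $|\Delta|=2+O(\kappa_0)$.

Apply Proposition 6 to these $N+2$ patches, with $\varepsilon^{40}$ in place of $\varepsilon$, both exponents equal to $\frac14$, and $\delta_0=0$. While their centres stay separated, each patch stays within $\varepsilon^{10}$ of its centre. Consequently
$$\dot z_m=\nabla_m^\perp\mathcal H-\tfrac13\sum_l\nabla_l^\perp\mathcal H+O(\varepsilon^{10}),\qquad\mathcal H=\sum_{m<l}\log|z_m-z_l|+\sum_mh(z_m;b). \tag{5.3}$$
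With (5.2), this gives
$$\dot A_1=\frac{i\bar A_1^2}{\bar\Delta}+i\kappa e^{i\psi}\bar A_2+o(\kappa_0),\qquad\dot A_2=\frac{i\bar A_2^2}{\bar\Delta}+i\kappa e^{i\psi}\bar A_1+o(\kappa_0). \tag{5.4}$$
The *free* system, consisting of the first terms alone, conserves $S$ and $|\Delta|$. So these quantities change by $O(\kappa_0t_*)=o(1)$. The centres therefore stay separated on $[0,2t_*]$.

We need a sharper bound on $|\Delta|$. By (5.3), $\dot{\mathcal H}=\sum_m\partial_th(z_m)+O(\varepsilon^{10})$. By (2.3) and (3.4), in core units $h(z_m)=O(\kappa_0)$ and $\partial_th(z_m)=O(\ell^2\kappa_0)$. With (5.1), we get
$$|\Delta|=2+O(\varepsilon^2)\quad\text{on }[0,2t_*]. \tag{5.5}$$

### Step 3. The separatrix

Define $\phi=\arg q$ and the real shape variables $u,X,v,E$ by
$$u=\frac{|A_1|^2-|A_2|^2}S,\qquad X+iv=\frac{8A_1^3\bar A_2^3}{S^3},\qquad E=\frac{4|\Delta|^2}{S^3}-2=3u^2+X-1 .$$
Write $x=(u,v)$, and note that $X^2+v^2=(1-u^2)^3$. The free system conserves $E$ and gives
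$$\dot u=\frac{2v}{S(2+E)},\qquad\dot v=\frac{6u(1-4u^2-u^4+2E)}{S(2+E)},\qquad\dot\phi=\frac{2}{S(2+E)}\Big(1+u^2+\frac X{1-u^2}\Big).$$
While $|E|\le\varepsilon^2$, (5.5) gives $S=2+O(\varepsilon^2)$. So solutions of (5.4) satisfy
$$\begin{aligned}&\dot u=\tfrac12v+O(\varepsilon^2),&&\dot v=\tfrac32u(1-4u^2-u^4)+O(\varepsilon^2),\\&v^2=3u^2-6u^4-u^6+O(\varepsilon^2),\qquad&&\dot\phi=\varpi(u^2)+O(\varepsilon^2),\end{aligned} \tag{5.6}$$
where $\varpi(y)=1-\frac y2-\frac{y^2}{1-y}$.

Without the errors, the curve in (5.6) consists of the saddle $x=0$, with eigenvalues $\pm\sqrt3/2$, and two homoclinic orbits $\pm x_0$. Here $x_0=(u_0,2\dot u_0)$, $u_0>0$, and
$$y(t):=u_0(t)^2=\Big(1+\tfrac2{\sqrt3}\cosh\sqrt3t\Big)^{-1}<\tfrac12 .$$

Put
$$G=\frac{2q}S-\frac{\bar A_1^2A_2+A_1\bar A_2^2}{\bar\Delta}.$$
For the free system, $G=2q/S+i\dot q$. Near the separatrix, $G/q$ is a smooth function of $(S,E,x)$, even in $x$.

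Near the saddle, $E=3u^2-1+\sqrt{(1-u^2)^3-v^2}=O(|x|^2)$. Hence the gradient of $E$ in $(A_1,A_2)$ is $O(|x|)$. Differentiating $\log(4|\Delta|^2/S^3)$ along (5.4) yields
$$\dot E=-6(2+E)\,\kappa\operatorname{Im}(e^{-i\psi}G)+o(\kappa_0)|x|,\qquad|\dot E|\le C\kappa_0|x| . \tag{5.7}$$

Along the homoclinic orbit, set $\phi_0(t)=\int_0^t\varpi(y)$, $q_0=\sqrt{1-y}\,e^{i\phi_0}$ and $G_0=q_0+i\dot q_0$. The function $G_0$ decays exponentially. Let
$$W_-=\int_{-\infty}^0G_0,\qquad W_+=\int_0^\infty G_0,\qquad W=W_-+W_+,\qquad\Phi=\int_{\mathbb R}\big(1-\varpi(y)\big)\,dt .$$

**Lemma 7.** $W$ is real and positive.

*Proof.* The function $q_0-e^{i\phi_0}$ vanishes at $\pm\infty$. So in the integral we may replace $i\dot q_0$ by $-\varpi e^{i\phi_0}$. This gives
$$W=2\int_0^\infty g\cos\phi_0\,dt,\qquad g=\sqrt{1-y}-\varpi(y)=\frac{y^2}{1-y}-\frac12\big(1-\sqrt{1-y}\big)^2 .$$
We have $y^2/2\le g\le2y^2$ and $0\le\phi_0(t)\le t$. In particular, the integrand is nonnegative on $[0,\frac32]$.

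On $[0,\frac12]$ we have $y\ge\frac13$ and $\cos\phi_0\ge\frac78$, so this interval contributes at least $\frac7{288}>0.02$ to the integral. Since $y\le\sqrt3e^{-\sqrt3t}$, the interval $[\frac32,\infty)$ contributes at most $\sqrt3e^{-3\sqrt3}<0.01$ in absolute value. $\square$

### Step 4. One passage near the saddle

Call a time an *apex* if $v=0$ and $|u|>\frac12$. By (5.6), at an apex $x=\pm x_0(0)+O(\varepsilon^2)$ and $|\dot v|\ge c$. Thus apexes are transversal zeros of $v$, and they depend continuously on the datum. By Gronwall's lemma, the time between two apexes tends to infinity as $\varepsilon\to0$.

Let $t'$ be an apex with $E(t')=O(\kappa_0)$. By (5.7), $|E|\le\varepsilon^2$ on $[t',t'+2L]$, so (5.6) holds there. Suppose that $t''\le t'+2L$ and that $(t',t'')$ contains no apex. We claim that, for the appropriate sign,
$$|x(t)\mp x_0(t-t')|\le C\big(\varepsilon^2+e^{-(t''-t)/2}\big)\qquad(t'\le t\le t''). \tag{5.8}$$

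To see this, fix a small $d_0>0$. By (5.6) and Gronwall's lemma, any time at which $|x|\ge d_0$ is within a bounded time of an apex. So for some fixed $T_0$, both $|x(t)|$ and $|x_0(t-t')|$ are less than $d_0$ on $[t'+T_0,t''-T_0]$. Before this interval (5.8) follows from Gronwall's lemma, and after it (5.8) is trivial.

On the interval, the difference $\delta x$ solves the equation linearized at the saddle, with a source $O(d_0|\delta x|+\varepsilon^2)$. Integrate its stable component forward and its unstable component backward. Since $\frac12<\frac{\sqrt3}2$, the supremum $m$ of $|\delta x|/(\varepsilon^2+e^{-(t''-t)/2})$ satisfies $m\le C(d_0)+Cd_0m$. This proves (5.8). If $t''$ is also an apex, the time-reversed estimate holds for the same reason.

Suppose now that the passage is *long*, meaning $t''-t'\ge L/2$. Note that $e^{-cL}$ is smaller than every power of $\varepsilon$. So on the first half of $[t',t'']$,
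$$\phi(t)=\phi(t')+\phi_0(t-t')+O(\varepsilon^2L),\qquad G(t)=e^{i\phi(t')}G_0(t-t')+O(\varepsilon^2L). \tag{5.9}$$
At the midpoint $x=O(\varepsilon^2)$, hence $E=O(\varepsilon^4)=o(\kappa_0)$. Integrating (5.7) from $t'$ to the midpoint gives
$$E=12\kappa\operatorname{Im}\big(e^{i(\phi-\psi)}W_+\big)+o(\kappa_0)\quad\text{at }t'. \tag{5.10}$$
If $t''$ is also an apex, then (5.9) holds on the second half with $t''$ in place of $t'$. In that case
$$E=-12\kappa\operatorname{Im}\big(e^{i(\phi-\psi)}W_-\big)+o(\kappa_0)\quad\text{at }t'', \tag{5.11}$$
$$\phi(t'')-\phi(t')=t''-t'-\Phi+O(\varepsilon^2L). \tag{5.12}$$

Call an apex *prepared* if it satisfies the relation in (5.11). Each long passage produces this relation afresh from its midpoint, so its error does not accumulate.

**Lemma 8.** Let $t'$ be a prepared apex, and let $\mathfrak s=\sin(\phi-\psi)(t')$.

(i) If $(t',t'+L/2)$ contains no apex, then $\mathfrak s=o(1)$.

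(ii) If $|\mathfrak s|\ge\frac12$, then the next apex $t''$ satisfies $t''<t'+L/2$, and $u(t')u(t'')$ has the sign of $-\mathfrak s$.

*Proof.* For (i), subtract the prepared relation at $t'$ from (5.10) and use Lemma 7. This also gives the first claim in (ii).

Fix a large $T_1$. By (5.7) and (5.8), on $[t'+T_1,t''-T_1]$ the vector $x$ is small and
$$E=-12\kappa W\mathfrak s+O(\kappa_0e^{-T_1/2})+o(\kappa_0).$$
So $E$ has the sign of $-\mathfrak s$ on this middle interval. On the two end intervals of length $T_1$, the solution follows a homoclinic orbit and $u\ne0$. Moreover $uv<0$ at $t'+T_1$, and $uv>0$ at $t''-T_1$.

If $E>0$, then $u$ cannot vanish on the middle interval, because $u=0$ implies $E=X-1\le0$. So $u$ keeps its sign.

If $E<0$, then $v$ cannot vanish there, because $v=0$ implies $E=3u^2-1+(1-u^2)^{3/2}\ge0$. So $u$ changes sign. $\square$

### Step 5. Prescribing the excursions

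**Lemma 9.** Let $\varsigma_n\in\{\pm1\}$ be arbitrary, and $n_*=\lceil3t_*/(2L)\rceil$. There is a datum as in Step 2 with consecutive apexes $0=t_0<\dots<t_{n_*+1}$, along which (5.6) holds, such that
$$t_{n'}-t_n=(n'-n)L+O\big(1+\varepsilon^2(n'-n)L\big)\qquad(n\le n'). \tag{5.13}$$
Moreover, for $1\le n\le n_*$ and $\mathcal C_n=[\frac{t_{n-1}+t_n}2,\frac{t_n+t_{n+1}}2]$,
$$\int_{\mathcal C_n}\big|G(t)-\varsigma_ne^{i\psi(nL)}G_0(t-t_n)\big|\,dt=o(1). \tag{5.14}$$

*Proof.* Choose integers $k_n$ with $(-1)^{k_n}=\varsigma_n$ such that $\hat\phi_n=\psi(nL)+\pi k_n$ satisfies $|\hat\phi_n-n(L-\Phi)|\le\pi$.

For $\mu\in\mathcal J_0=[-1,1]$, take $\phi(0)=\hat\phi_0+\mu$ and
$$A_1(0)=\sqrt{1+u}\;e^{i(\phi(0)/2+\pi/6)},\qquad A_2(0)=\sqrt{1-u}\;e^{i(\phi(0)/2-\pi/6)} .$$
Then $S=2$, $v=0$ and $E=3u^2-1-(1-u^2)^{3/2}$. This function of $u$ has a simple zero at $u_0(0)$. So we can choose $u$ continuously in $\mu$ to make $t_0=0$ a prepared apex.

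We construct nested closed intervals $\mathcal J_n$ with the following properties.

1. For $\mu\in\mathcal J_n$, the apexes $t_0,\dots,t_n$ are prepared and continuous in $\mu$. Their gaps lie in $[\frac34L,\frac54L]$.
2. The function $\phi(t_n)-\hat\phi_n$ maps $\mathcal J_n$ into $[-1,1]$, and takes the values $1$ and $-1$ at the two endpoints.

Suppose that $\mathcal J_0,\dots,\mathcal J_n$ are constructed. Summing (5.12) gives (5.13) up to the index $n$. In particular $\psi(t_n)=\psi(nL)+o(1)$. So at the two endpoints of $\mathcal J_n$, the values of $\sin(\phi-\psi)(t_n)$ are $\pm\sin1+o(1)$, with opposite signs.

Let $\Gamma(\mu)$ be the time from $t_n$ to the next apex, truncated at $\frac32L$. By transversality, $\Gamma$ is continuous. By Lemma 8(ii), $\Gamma<L/2$ at both endpoints, and $u(t_n)u(t_{n+1})$ has opposite signs there. If $\Gamma<\frac32L$ throughout $\mathcal J_n$, this product would be continuous and nonzero, which is impossible. So $\Gamma$ attains the value $\frac32L$.

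Hence some closed subinterval is mapped by $\Gamma$ onto $[\frac34L,\frac54L]$. On it, $t_{n+1}$ is prepared by (5.11). By (5.12),
$$\phi(t_{n+1})-\hat\phi_{n+1}=\Gamma-L+O(1).$$
This function therefore crosses $[-1,1]$, and we can select $\mathcal J_{n+1}$.

Finally take $\mu\in\mathcal J_{n_*+1}$. For $n\le n_*$, Lemma 8(i) and property 2 give $e^{i\phi(t_n)}=\varsigma_ne^{i\psi(nL)}+o(1)$. Now (5.14) follows from (5.9). $\square$

### Step 6. A resonant choice of signs

Set
$$\Omega(t)=(L^8+t/L^2)^{-1/2},\qquad\Theta(t)=\int_0^t\Omega,\qquad H(t)=\Big(\frac{3\pi L}{2W}\Big)^{1/2}\Omega^{-3/2}.$$
On $[0,2t_*]$ we have
$$\ell^2\ll\Omega\le L^{-4},\qquad\dot\Omega=-\frac{\Omega^3}{2L^2},\qquad\dot H=O(L^{-7/2}),\qquad\frac1{H\Omega}=O(L^{-5/2}),\qquad\varepsilon^2t\,\Omega=o(1).$$
Let $\chi_n=\Theta(nL)-\psi(nL)$. Apply Lemma 9 with $\varsigma_n=-1$ if $\cos\chi_n\ge0$, and $\varsigma_n=1$ otherwise. We claim that
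$$\int_t^{t+s}qe^{-i\Theta}\,dt'=-\frac{2W}{\pi L}\,s+o\Big(\frac{H(t)}L\Big)\qquad\big(t\le\tfrac54t_*,\ \ 0\le s\le2H(t)\big). \tag{5.15}$$

By (5.13), $\Theta=\Theta(nL)+o(1)$ on $\mathcal C_n$. So (5.14) gives
$$\int_{\mathcal C_n}Ge^{-i\Theta}=W\varsigma_ne^{-i\chi_n}+o(1).$$
The window $[t,t+s]$ contains $s/L+o(H/L)$ of the intervals $\mathcal C_n$. The incomplete intervals at its ends contribute $O(1)$.

In the window, $\chi_{n+1}-\chi_n=(1+o(1))L\Omega(t)$, which tends to zero. Group the indices into blocks on which $\chi_n$ advances by $2\pi+o(1)$. On each block, the average of $\varsigma_ne^{-i\chi_n}$ is, up to $o(1)$, a Riemann sum for
$$-\frac1{2\pi}\int_0^{2\pi}\operatorname{sgn}(\cos\chi)\,e^{-i\chi}\,d\chi=-\frac2\pi .$$
The incomplete block has $O(1/(L\Omega))=o(H/L)$ terms. This proves (5.15) with $G$ in place of $q$.

Finally, $q=G-i\dot q+O(\varepsilon^2)$, and integration by parts gives $\int_t^{t+s}\dot qe^{-i\Theta}=O(1+\Omega H)=o(H/L)$. This proves (5.15).

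### Step 7. An escaping particle

Consider a fluid particle at $b_1+z$, with $z=re^{i\vartheta}$ and $L^2\le r\le3R$. Expanding the field of the three patches gives
$$3(K*\rho-K)(z)=-6i\bar q/\bar z^3+O(r^{-4}).$$
Measure $D$ in core units. By (2.2) and (3.4), $D=r^2(1+O(\varepsilon^3r^3))$ and $\nabla D=2z+O(\varepsilon^3r^4)$. Equations (2.1) and (2.4) become
$$\dot\vartheta=3r^{-2}+O(r^{-4}+\varepsilon^3r),$$
$$\dot D=-12r^{-2}\operatorname{Im}(qe^{-2i\vartheta})+O\big(r^{-3}+\varepsilon^3r+\varepsilon^5r^4+\varepsilon^6r^6\big).$$
Put $p=6/D$. Since $L^2\le r\le3\varepsilon^{-2/3}$,
$$2\dot\vartheta=p+O(L^{-2}p^{3/2}),\qquad\dot p=\frac{p^3}3\Big[\operatorname{Im}(qe^{-2i\vartheta})+O(L^{-2})\Big].$$

Introduce $Y_1=2\vartheta-\Theta$, $Y_2=H(p-\Omega)$ and the slow time $\mathsf t=\int_0^tdt'/H$. We follow particles up to the first integer value of $\mathsf t$ at which $t\ge t_*$. This occurs at a time $t^\sharp=(1+o(1))t_*$.

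While $Y$ stays bounded, $p/\Omega=1+O(L^{-5/2})$. In particular $r=(1+o(1))\sqrt{6/\Omega}$ stays in the permitted range. The bounds of Step 6 then give
$$\frac{dY_1}{d\mathsf t}=Y_2+o(1),\qquad\frac{dY_2}{d\mathsf t}=\operatorname{Im}\big(Fe^{-iY_1}\big)+o(1),\qquad F=\frac{\pi L}{2W}\,qe^{-i\Theta}.$$
By (5.15), together with $F=O(L)$ and $\dot H=o(1/L)$, we have $\int(F+1)\,d\mathsf t=o(1)$ over every slow-time interval of length at most $1$. Since $dY_1/d\mathsf t$ is bounded, integration by parts gives the same for $\int(F+1)e^{-iY_1}d\mathsf t$.

By Gronwall's lemma, the evolution over each unit of slow time is therefore $o(1)$-close, uniformly on bounded sets, to the time-one map of the pendulum
$$Y_1'=Y_2,\qquad Y_2'=\sin Y_1 .$$

Put $U=Y_1+Y_2$ and $V=Y_1-Y_2$, and consider the square $|U|,|V|\le d_1$, with $d_1$ small and fixed. On it, the pendulum map is $(U,V)\mapsto(eU,V/e)+O(d_1^3)$. Take any path in the square joining the sides $U=\pm d_1$. Its image under one unit of the true evolution lies in $|V|<d_1$, and its ends lie beyond those two sides. So the image contains another path of the same kind.

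Since $D$ is increasing in $r$, there is such a path of particles at time $0$. Iterating finitely many times, we find a particle that lies in the square at every integer slow time up to $t^\sharp$. For this particle,
$$r(0)=(\sqrt6+o(1))L^2,\qquad r(t^\sharp)=(\sqrt6+o(1))R .$$

### Step 8. Conclusion

Return to the original units. The particle starts within $3\varepsilon/L$ of $b_1(0)$, hence inside $B(z_1^*,\varepsilon)$. At the time
$$t=\ell^2t^\sharp\le2|\log\varepsilon|^{16}\varepsilon^{4\beta-2},$$
its distance to $b_1$ is $(\sqrt6+o(1))\varepsilon^\beta$. By Theorem 1 and $\beta>\frac13$,
$$|b_1-e^{i\nu t}z_1^*|\le C\varepsilon(1+t)=o(\varepsilon^\beta).$$
So the particle is then outside all the closed confinement discs.

It remains to put the particle in the support. Replace $\rho_1(0)$ by $(1-m)\rho_1(0)+m\tilde\rho$, where $\tilde\rho$ is the uniform probability density on a small disc in $B(z_1^*,\varepsilon)$ around the starting point. For fixed $\varepsilon$, the flow converges as $m\to0$. So for small $m>0$ the particle still leaves the discs, and it now belongs to the support of the vorticity.

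The patches have radius $\ell\varepsilon^{40}\ge\varepsilon^{42}$, so $\|\omega_0\|_\infty\le\varepsilon^{-100}$. This proves Theorem 2(b). $\square$

## References

[BM] P. Buttà, C. Marchioro, *Long time evolution of concentrated Euler flows with planar symmetry*, SIAM J. Math. Anal. 50 (2018); arXiv:1611.04914.

[CS] H. E. Cabral, D. S. Schmidt, *Stability of relative equilibria in the problem of N+1 vortices*, SIAM J. Math. Anal. 31 (1999).

[CFW] D. Cao, J. Fan, G. Wang, *An improved bound on the support diameter of nonnegative planar Euler vorticity*, arXiv:2609.16869.

[CW] D. Cao, G. Wang, *Global persistence of nearly radial concentrated vortices in a bounded domain*, arXiv:2609.00645.

[CMNO] M. S. A. C. Castilla, V. Moauro, P. Negrini, W. M. Oliva, *The four positive vortices problem: region of chaotic behavior and the non-integrability*, Ann. Inst. H. Poincaré Phys. Théor. 59 (1993).

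[D] M. Donati, *Long-time confinement near special vortex crystals*, arXiv:2410.14221.

[FGL] J. Fan, D. Guo, X. Luo, *Large diameter growth for vortex patches*, arXiv:2611.23059.

[ISG] D. Iftimie, T. C. Sideris, P. Gamblin, *On the evolution of compactly supported planar vorticity*, Comm. Partial Differential Equations 24 (1999).

[LL] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[MB] A. J. Majda, A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[M] D. Meyer, *Long time confinement of multiple concentrated vortices*, arXiv:2506.01477.
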